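\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumitem,geometry}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\lceil k/2\rceil}
\newcommand{\dn}{\lfloor k/2\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{Sharp accessibility for partially acylindrical actions\\ of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill has bounded the number of orbits of edges for actions on trees which are $k$--acylindrical away from a family of subgroups of height $M$. He assumes either that the family is closed under subgroups, or that the group is finitely presented and the family satisfies a further condition. We remove these assumptions and find the optimal bound. Suppose that a group of rank $r\geq 2$ acts minimally on a tree without redundant vertices, and that chains of stabilisers of arcs of length greater than $k\geq1$ have at most $M$ terms. Then there are at most $(2k+1)2^{M-1}(r-1)$ orbits of edges. For $M\geq2$ this is attained, and the optimal bound for families closed under subgroups is smaller by exactly $\up$. As an application, finitely generated linear groups are accessible over centralisers.
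\end{abstract}

An accessibility theorem limits the number of edges in the splittings of a group. For finitely generated groups such limits come from Grushko's theorem when the edge groups are trivial, and from Linnell's \cite{Linnell} when they have bounded order. For finitely presented groups Dunwoody \cite{DunwoodyFP} allows all finite edge groups and Bestvina and Feighn \cite{BF} allow all small ones. Finite generation is not enough for these last two results \cite{DunwoodyInacc}.

A second line of work restricts the stabilisers of long arcs and leaves the edge groups free. It starts with Sela \cite{Sela}, who required these stabilisers to be trivial, and with the explicit bounds of Delzant \cite{Delzant} and Weidmann \cite{WeidmannNielsen}. Weidmann \cite{Weidmann} went on to allow stabilisers of bounded order. Hill \cite{Hill} showed that smallness of these stabilisers gives no bound, even for $F_2$, and proposed limiting the length of chains of subgroups instead. He obtained a bound for finitely generated groups when the family of permitted stabilisers is closed under subgroups. This rules out elements of infinite order. To admit those he needed a finite presentation and an extra condition on the family. In a related direction, Fioravanti \cite{Fioravanti} proved that special groups are accessible over centralisers, a family which is not small but whose chains have bounded length.

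We show that a bound on chains of stabilisers of long arcs suffices on its own, for every finitely generated group, and we determine the resulting maximal number of edges. The results are stated in Section~\ref{sec:statements}. In Section~\ref{sec:frames} we introduce \emph{frames}, which let us fold inside the target tree using full stabilisers throughout. This is what removes the need for a presentation. Section~\ref{sec:count} proves the general bound, and Section~\ref{sec:cyclic} lowers it for families closed under subgroups. Section~\ref{sec:sharp} constructs actions attaining both bounds, and Section~\ref{sec:one} treats height one.

\section{Statement of results}\label{sec:statements}

Trees are simplicial and actions have no inversions; we use Bass--Serre theory \cite{Serre} freely. An action is \emph{minimal} if it has no proper invariant subtree. We write $E(T)$ for the number of edges of $T/G$. For vertices $x,y$ we write $G_{xy}=G_x\cap G_y$, and call this the stabiliser of the arc $[x,y]$. Throughout $k$ and $M$ are positive integers.

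\begin{definition}
A \emph{family} is a set $\PP$ of subgroups of $G$ which is invariant under conjugation. Its \emph{height} is the greatest number of terms in a chain $H_1<\dots<H_n$ of its members.

An action is \emph{$(k,\PP)$--acylindrical} if the stabiliser of every arc with more than $k$ edges belongs to $\PP$. It is \emph{weakly $(k,\PP)$--acylindrical} if this holds for the arcs which meet more than $k$ orbits of edges.
\end{definition}

Counting orbits in place of edges is an idea from \cite{Weidmann}. One can always take $\PP$ to consist of the stabilisers of the long arcs themselves.

\begin{definition}
A vertex is \emph{redundant} if it has valence two in $T$ and its stabiliser fixes both incident edges. The action is \emph{$\PP$--irredundant} if no redundant vertex has stabiliser in $\PP$. It is \emph{reduced} if every vertex with the same stabiliser as an incident edge has valence at least three in $T/G$.
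\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a group of finite rank $r\geq2$ and let $\PP$ be a family of height at most $M$. Suppose that the action of $G$ on a tree $T$ is minimal, $\PP$--irredundant and weakly $(k,\PP)$--acylindrical. Then
\[ E(T)\leq (2k+1)\,2^{M-1}(r-1). \]
If no edge stabiliser belongs to $\PP$, or if $T$ is reduced and $k\geq2$, then
\[ E(T)\leq k\,2^{M}(r-1). \]
\end{theorem}

Let us compare this with the main theorem of Hill \cite[Theorem~1.12]{Hill}. He assumes that the stabiliser of an arc with more than $k$ edges is \emph{contained in} a member of $\PP$. He also assumes that $T$ is partially reduced, which implies $\PP$--irredundancy unless $E(T)=1$. His part (b) gives the two bounds above when $\PP$ is closed under subgroups. His part (a) gives a bound $(2k+1)2^MC(G)$, where $C(G)$ is the constant in Dunwoody's resolution lemma, under three hypotheses.
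\begin{itemize}
\item $G$ is finitely presented.
\item $\PP$ satisfies a condition $(\dagger)$. This asks for finite height, for closure under intersections, and for an ellipticity property which is automatic when the members of $\PP$ are finite.
\item $T$ is \emph{$\PP$--closed}: if $K$ fixes an edge then so does each minimal member of $\PP$ containing $K$.
\end{itemize}
The third hypothesis already makes the action $(k,\PP)$--acylindrical. Indeed if $K$ is the stabiliser of a long arc, then a minimal member of $\PP$ containing $K$ fixes every edge of that arc, and so equals $K$. Thus Theorem~\ref{thm:main} contains both parts. It dispenses with finite presentability and with $(\dagger)$, and its bound depends only on $k$, $M$ and the rank. Taking for $\PP$ the subgroups of order at most $C$ recovers the theorem of \cite{Weidmann}.

In the situation of part (b) the bounds can be lowered.

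\begin{theorem}\label{thm:closed}
In Theorem~\ref{thm:main} suppose also that $\PP$ is closed under subgroups and that the action is $(k,\PP)$--acylindrical. Then both bounds hold with $\up$ subtracted, unless $k=M=1$ and the action is free.
\end{theorem}

Neither theorem can be improved, even under Hill's hypotheses.

\begin{theorem}\label{thm:sharp}
Let $k\geq1$, $M\geq2$ and $r\geq2$. For each of the following there are a virtually free group $G$ of rank $r$, a family $\PP$ of height at most $M$, and a minimal $(k,\PP)$--acylindrical $G$--tree $T$ in which no vertex stabiliser is contained in a member of $\PP$.
\begin{enumerate}[label=(\alph*)]
\item $\PP$ consists of finite groups and satisfies $(\dagger)$, the tree is $\PP$--closed, and
\[E(T)=(2k+1)2^{M-1}(r-1).\]
\item $\PP$ consists of all finite subgroups whose order has at most $M-1$ prime factors, counted with multiplicity, and
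\[E(T)=(2k+1)2^{M-1}(r-1)-\up.\]
\end{enumerate}
Collapsing the edges with stabiliser in $\PP$ leaves exactly $k2^M(r-1)$ orbits of edges in case (a), and $k2^M(r-1)-\up$ in case (b).
\end{theorem}

These trees are not reduced, and we do not claim that the second bound is optimal among reduced trees. The first bound of Theorem~\ref{thm:main} is also attained for $M=1$ (Remark~\ref{rem:one}). For Theorem~\ref{thm:closed}, height one means ordinary $k$--acylindricity. Hill found the optimal bound there when all edge groups are non-trivial \cite[Theorems~1.19 and~1.20]{Hill}. The next statement allows trivial ones.

\begin{proposition}\label{prop:one}
Let $\PP=\{1\}$ and $r\geq2$. The greatest value of $E(T)$ among minimal, $\PP$--irredundant, $(k,\PP)$--acylindrical actions of groups of rank $r$ is
\[
\begin{cases}
3(r-1) & \text{if } k=1,\\
(2k+1)-\up & \text{if } k\geq2,\ r=2,\\
(2k+1)(r-1)-\up-1 & \text{if } k\geq2,\ r\geq3.
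\end{cases}
\]
\end{proposition}

Theorem~\ref{thm:main} also has consequences which do not mention acylindricity.

\begin{corollary}\label{cor:centralisers}
Let $G$ have finite rank $r\geq2$ and act minimally on a tree $T$ without redundant vertices.
\begin{enumerate}[label=(\alph*)]
\item If the edge stabilisers belong to a family of height at most $M$ which is closed under finite intersections, then $E(T)\leq 3\cdot2^{M-1}(r-1)$.
\item If $G\leq\GL_n(\mathbb{K})$ for a field $\mathbb{K}$, and each edge stabiliser is the centraliser of a subset of $G$, then $E(T)\leq3\cdot2^{n^2-1}(r-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{thm:main} with $k=1$. Centralisers are closed under intersections. Each is the intersection of $G$ with its own linear span in the space of $n\times n$ matrices, so a chain of them has at most $n^2$ terms. Hence (b) follows from (a).
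\end{proof}

Special groups embed in right-angled Artin groups, which are linear \cite{HsuWise}. So (b) extends Fioravanti's theorem \cite[Theorem~E]{Fioravanti} from special groups to all finitely generated linear groups.

\section{Frames and folds}\label{sec:frames}

From now on $\PP$ is a family of height at most $M$. For $H\leq G$ let $\delta(H)$ be the greatest number of terms in a chain of members of $\PP$ containing $H$. This is invariant under conjugation and does not increase when $H$ is enlarged. It strictly decreases when a member of $\PP$ is properly enlarged. In particular
\begin{equation}\label{eq:conj}
\text{no member of $\PP$ is properly contained in a conjugate of itself.}
\end{equation}
In this section $T$ is an arbitrary $G$--tree.

\begin{definition}
A \emph{frame} $X$ in $T$ consists of a non-empty invariant set of vertices, called \emph{seeds}, and an invariant set of unordered pairs of distinct seeds, called \emph{links}. We require that there are finitely many orbits of links, and that the graph formed by the seeds and links is connected.

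The \emph{group} of a link $\{s,t\}$ is $G_{st}$. The link \emph{splits} if some interior vertex $v$ of $[s,t]$ has both $G_{sv}>G_{st}$ and $G_{vt}>G_{st}$.
\end{definition}

Write $X'\preceq X$ if the following two conditions hold. Every seed of $X$ is a seed of $X'$. There is an injection from the orbits of links of $X'$ to those of $X$, such that the group of each link contains a conjugate of the group of the corresponding link of $X$. This relation is transitive.

\begin{definition}
A \emph{cover} of $X$ assigns equivariantly to each seed $s$ a subtree $Y_s$ containing $s$, so that the trees of linked seeds intersect or are joined by an edge. We regard it as the set $Y$ of pairs $(s,v)$ with $v$ a vertex of $Y_s$, and require $Y/G$ to be finite. The frame is \emph{tidy} if it has a cover by pairwise disjoint trees.
\end{definition}

Every frame has a cover: let $Y_s$ be the union of $s$ and the arcs of the links at $s$. Disjoint covers are essentially Hill's forests of influence \cite{Hill}, from which we take the word ``seed'', and Weidmann's decorations \cite{Weidmann}. In those papers they live in a sequence of trees which is folded onto $T$ in the manner of \cite{Stallings,BF}. Our links are arcs of $T$ itself, so their groups are always arc stabilisers. The goal of this section is the following.

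\begin{proposition}\label{prop:fold}
For every frame $X$ there is a frame $X'\preceq X$ which has a link with group outside $\PP$, or has a link which splits, or is tidy.
\end{proposition}

We measure a cover by
\[ \mu(Y)=\sum \bigl(1+\delta(G_{sv})\bigr), \]
where the sum is over the orbits of pairs $(s,v)\in Y$ with $v\neq s$. The next lemma takes the place of a fold. It hands part of one tree to a linked seed.

\begin{lemma}\label{lem:transfer}
Let $Y$ be a cover of $X$ and let $\{s,t\}$ be a link with group $C\in\PP$. Let $v\neq s$ be a vertex of $Y_s\cap[s,t]$ with $G_{sv}=C$, and let $v^*\in Y_t$ be equal or adjacent to $v$. Suppose that $v^*=v$ or $G_{tv}>C$, and that
\begin{equation}\label{eq:star}
\text{there is no $g\in G$ with $gs=t$ and $gv\in[t,v^*]$.}
\end{equation}
Then some $X'\preceq X$ has a cover $Y'$ with $\mu(Y')<\mu(Y)$.
\end{lemma}

\begin{proof}
Let $D$ be the subtree of vertices $w\in Y_s$ with $v\in[s,w]$. Call the pairs $(gs,gw)$ with $g\in G$ and $w\in D$ \emph{moved}. Condition \eqref{eq:star} says that $(t,v^*)$ is not moved. Define $\varphi(gs,gw)=(gt,gw)$ on moved pairs, and let $\varphi$ fix the other pairs of $Y$. An element of $G_s$ which takes one vertex of $D$ to another fixes $v$, so it lies in $C$ and fixes $t$. Hence $\varphi$ is well defined, and it is equivariant. Put $Y'=\varphi(Y)$.

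For a seed $x$, the vertices $w\in Y_x$ with $(x,w)$ unmoved form a subtree containing $x$. We obtain $Y'_x$ by adding the trees $gD$ with $gt=x$. Each of these contains $gv$, which is equal or adjacent to the vertex $gv^*$ of the unmoved part. So $Y'_x$ is a subtree.

Keep the seeds, and keep the orbit of $\{s,t\}$. The tree $Y'_t$ contains $v$, and $Y'_s$ contains the vertex before $v$ on $[s,v]$, so these trees intersect or are joined by an edge. From each other orbit of links choose a representative $\{x,y\}$, and an edge $[a,b]$ of $[x,y]$ with $a\in Y_x$ and $b\in Y_y$. Write $\varphi(x,a)=(x',a)$ and $\varphi(y,b)=(y',b)$. Replace the orbit of $\{x,y\}$ by that of $\{x',y'\}$, or discard it if $x'=y'$. Either $x'=x$ or $\{x,x'\}$ is a translate of $\{s,t\}$, and likewise for $y$. So the new graph $X'$ is connected, and $Y'$ is a cover of it. The group $G_{xy}$ fixes $(x,a)$ and $(y,b)$, and hence fixes $x'$ and $y'$. Thus $X'\preceq X$.

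The map $\varphi$ is an equivariant surjection fixing each pair $(x,x)$, so $\mu(Y')\leq\mu(Y)$. If $v^*=v$ then it sends the moved pair $(s,v)$ to an unmoved pair of $Y$, so a term of the sum disappears. If $G_{tv}>C$ then $\delta(G_{tv})<\delta(G_{sv})$. In both cases the inequality is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Suppose that in every frame $X'\preceq X$ all links have groups in $\PP$ and no link splits. Among these frames and their covers choose $(X',Y)$ with $\mu(Y)$ least. The first two steps apply to every such choice.

\medskip\noindent\emph{Step 1. The trees of linked seeds are disjoint.}
Suppose that $\{s,t\}$ is a link with group $C$ and that $Y_s$ meets $Y_t$. Then the intersection contains a vertex $v$ of $[s,t]$. Call $s$ \emph{eligible} if $v\neq s$ and $G_{sv}=C$, and similarly for $t$. As the link does not split, one of them is eligible. Name them so that $s$ is eligible, and so that $d(s,v)\geq d(t,v)$ if both are.

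By minimality, \eqref{eq:star} fails for $v^*=v$. So there is $g$ with $gs=t$ and $gv\in[t,v]$. Then $d(t,v)\geq d(s,v)>0$ and
\[ C\leq G_{tv}\leq G_{t,gv}=gCg^{-1}. \]
By \eqref{eq:conj} these groups are equal, so $t$ is eligible. Therefore $d(t,v)=d(s,v)$ and $gv=v$.

If $v$ is not a seed, make its orbit into seeds with $Y_v=\{v\}$. Replace the orbit of $\{s,t\}$ by that of $\{s,v\}$, which has group $C$ and contains $\{t,v\}$. This gives a frame $\preceq X'$ and a cover with the same value of $\mu$. Lemma~\ref{lem:transfer} applies to the link $\{s,v\}$ with $v^*=v$, because no element sends both $s$ and $v$ to $v$. This contradicts minimality.

\medskip\noindent\emph{Step 2. If $\{s,t\}$ is a link and $[a,b]$ is the edge from $Y_s$ to $Y_t$, then $G_{sb}=G_{st}$.}
The edge lies on $[s,t]$. Put $C=G_{st}$ and suppose that $G_{sb}>C$. Then $b\neq t$, and $G_{tb}=C$ since the link does not split. If $gt=s$ and $gb\in[s,a]$, then $gCg^{-1}=G_{s,gb}\geq G_{sb}>C$, contrary to \eqref{eq:conj}. So Lemma~\ref{lem:transfer} applies with $s$ and $t$ exchanged, $v=b$ and $v^*=a$. This again contradicts minimality.

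\medskip\noindent\emph{Step 3. All the trees are disjoint.}
Form a graph from the disjoint union of the $Y_s$ by adding, for each link, the edge joining its two trees. This graph is connected and maps to $T$. It suffices to show that the map is locally injective, since it is then injective.

Suppose that two edges at the vertex $a\in Y_s$ have the same image $[a,b]$. They cannot both lie in $Y_s$, and by Step~1 neither does. So they come from distinct links $\{s,t\}$ and $\{s,u\}$, and $b\in Y_t\cap Y_u$. By Step~2 we have $G_{st}=G_{sb}=G_{su}$. An element taking the first link to the second would preserve $[a,b]$. It would then fix $a$, $b$ and $s$, and hence $t$, which is impossible. So the two links lie in different orbits. Replace the orbit of $\{s,u\}$ by that of $\{t,u\}$. As $G_{su}\leq G_{tu}$, the result is a frame $\preceq X'$. It is still covered by $Y$, and it violates Step~1.
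\end{proof}

\section{Counting edges}\label{sec:count}

Now let $T$ be minimal and weakly $(k,\PP)$--acylindrical. We prove the bounds of Theorem~\ref{thm:main} together, by working in one of three settings. Each has a constant $\lambda$ and a notion of \emph{exceptional} vertex.
\begin{enumerate}[label=(\Roman*)]
\item $\lambda=2k+1$. A vertex is exceptional if it is redundant and its stabiliser is in $\PP$.
\item $\lambda=2k$ and no edge stabiliser is in $\PP$. No vertex is exceptional.
\item $\lambda=2k$ and $k\geq2$. A vertex is exceptional if it has the same stabiliser as an incident edge and has valence at most two in $T/G$.
\end{enumerate}
The trees in Theorem~\ref{thm:main} have no exceptional vertices, but we allow them for the sake of an induction. A frame is \emph{admissible} if every exceptional vertex is a seed.

Adapting the weights of \cite{Weidmann,Hill}, we define the \emph{cost} of a subgroup by
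\[ c(H)=\lambda\,2^{\delta(H)-1}\ \text{ if } H\in\PP,\qquad c(H)=k\ \text{ if } H\notin\PP. \]
Thus $k\leq c(H)\leq\lambda2^{M-1}$, and
\begin{equation}\label{eq:half}
c(H)\leq\tfrac12c(C)\leq c(C)-k\qquad\text{whenever $C\in\PP$ and $C<H$.}
\end{equation}
The cost $c(X)$ of a frame is the sum of the costs of the groups of its links, one from each orbit. We will use two consequences of \eqref{eq:half}.

\begin{lemma}\label{lem:cost}
Let $X$ be a frame, in any $G$--tree, whose links all have groups in $\PP$.
\begin{enumerate}[label=(\alph*)]
\item If $X'\preceq X$, then either $c(X')\leq c(X)-k$, or the orbits of links of $X'$ and $X$ correspond bijectively with conjugate groups.
\item Suppose that a link $\{s,t\}$ splits at $v$. Make the orbit of $v$ into seeds, and replace the orbit of $\{s,t\}$ by those of $\{s,v\}$ and $\{v,t\}$. The new frame has smaller cost, or has the same cost and more orbits of links.
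\end{enumerate}
\end{lemma}

\begin{proof}
Losing an orbit of links, or properly enlarging its group, saves at least $k$. This gives (a). In (b) each new link costs at most half as much as the old one. If the number of orbits fails to go up then two orbits have coincided, and the cost has dropped.
\end{proof}

The seeds of a frame and the arcs of its links form an invariant subtree. So $E(T)$ is finite as soon as $T$ has a frame. Links with groups outside $\PP$ are removed by collapsing, as in \cite{Hill}.

\begin{lemma}\label{lem:collapse}
Let $X$ be an admissible frame with $j$ orbits of links whose groups are outside $\PP$. Collapse the arcs of these links to obtain a tree $\overline T$. Then $\overline T$ is minimal and weakly $(k,\PP)$--acylindrical, and it is $(k,\PP)$--acylindrical if $T$ is. The image $\overline X$ of $X$ is an admissible frame, and
\[ E(T)\leq E(\overline T)+jk,\qquad c(\overline X)\leq c(X)-jk. \]
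\end{lemma}

\begin{proof}
Each collapsed arc meets at most $k$ orbits of edges. Minimality passes to collapses, as does the assumption in setting (II). An arc of $\overline T$ has the same stabiliser as the arc of $T$ spanned by its edges, which gives the statements on acylindricity. Every non-trivial collapsed subtree contains a seed, and the other vertices keep their stabilisers and incident edges. So $\overline X$ is admissible. The surviving links had groups in $\PP$ and these can only grow, so their costs do not increase.
\end{proof}

Next we count the edges when the frame is tidy. Let $X$ be a tidy admissible frame with $n\geq1$ orbits of links, all with groups in $\PP$. By minimality the disjoint trees $Y_s$ contain every vertex of $T$. The edges lying in none of them, called \emph{connecting edges}, correspond bijectively to the links. An element fixing a vertex of $Y_s$ fixes $s$. Hence each connecting edge has the same stabiliser as its link, and $G_v=G_{sv}$ for $v\in Y_s$.

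In $T/G$ the trees $Y_s/G_s$ form a spanning forest, rooted at the images of the seeds, and its complement has $n$ edges. So
\[ E(T)=n+\#\{\text{non-root vertices of } T/G\}. \]
A non-root vertex has the same group as the edge leading from it towards its root. Call its other half-edges its \emph{children}. There is at least one, as $T$ has no leaves. All half-edges at a root count as children of that root.

Choose a preferred child at each non-root vertex. Following preferred children from such a vertex leads to one of the $2n$ ends of the connecting edges. The vertices which lead to the end $h$ form a path, possibly empty, which we call the \emph{strand} of $h$. The strand \emph{hangs} from the vertex just before it, which for an empty strand is the vertex at $h$. Each child of a root, and each non-preferred child of another vertex, begins exactly one strand.

Call a non-root vertex \emph{far} if it and all its descendants in the forest have groups in $\PP$, and \emph{near} otherwise. Paths from a root lift to arcs whose edges lie in distinct orbits. Since $G_v=G_{sv}$, near vertices are within distance $k$ of their root. Put $\nu(h)=1$ if the strand of $h$ hangs from a far vertex, in which case it contains no near vertex. Otherwise let $\nu(h)$ be the number of near vertices on the strand. The \emph{slack} of the strand is $k-\nu(h)\geq0$.

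\begin{lemma}\label{lem:tidy}
Let $X$ be as above, and let $\sigma$ be the total slack of its strands. In setting (I) we have $E(T)\leq c(X)-\sigma$. Setting (II) cannot occur. In setting (III) we have $E(T)\leq3n\leq c(X)-\up$.
\end{lemma}

\begin{proof}
In setting (I), each far vertex with at least two children has a strand hanging from it. So these vertices and the near ones together number at most $\sum_h\nu(h)=2kn-\sigma$. A far vertex with one child is not redundant, so its group properly contains the group of that child. Groups decrease along a strand, down to the group $C$ of its connecting edge. The far vertices with one child on that strand therefore give a chain in $\PP$ lying properly above $C$, and there are at most $\delta(C)-1$ of them. Summing over the connecting edges gives
\[ E(T)\leq\sum_C\bigl(2k+2\delta(C)-1\bigr)-\sigma. \]
This is at most $c(X)-\sigma$, because $2k+2\delta-1\leq(2k+1)2^{\delta-1}$ for all $\delta\geq1$.

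Setting (II) is excluded because connecting edges have stabilisers in $\PP$. In setting (III) every non-root vertex has at least two children, so has a strand hanging from it. There are thus at most $2n$ such vertices. Finally $c(X)\geq2kn$, and $2k-3\geq\up$ for $k\geq2$.
\end{proof}

\begin{proposition}\label{prop:key}
Every admissible frame $X$ satisfies $E(T)\leq c(X)$. If a link with group outside $\PP$ has an arc with $i$ edges, then $E(T)\leq c(X)-k+i$.
\end{proposition}

\begin{proof}
We prove the first statement by induction on $E(T)$. We may assume that $T$ is not a point, so that every frame has a link. We may also assume that $X$ has least cost among admissible frames and, subject to this, the most orbits of links. If some link has group outside $\PP$ we apply Lemma~\ref{lem:collapse} and the inductive hypothesis. Otherwise take $X'\preceq X$ from Proposition~\ref{prop:fold}. By Lemma~\ref{lem:cost} and the choice of $X$, the links of $X'$ have groups in $\PP$ and do not split. So $X'$ is tidy, and Lemma~\ref{lem:tidy} applies.

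For the second statement, apply the first to $\overline X$ in Lemma~\ref{lem:collapse}. The given link accounts for at most $i$ of the collapsed orbits of edges.
\end{proof}

It remains to find a frame with $r-1$ orbits of links. We use a standard fact from the Nielsen method (compare \cite{WeidmannNielsen,Weidmann}), and include the proof.

\begin{lemma}\label{lem:nielsen}
Let a group $G$ of rank $r$ act minimally on $T$. Either $G$ is free and acts freely, or it has a generating set of size $r$ one of whose elements fixes a vertex.
\end{lemma}

\begin{proof}
Suppose that there is no such generating set, and let $F_r$ act on $T$ through a surjection $F_r\to G$. Consider free cocompact $F_r$--trees $R$ with an equivariant map to $T$ taking edges to edges. A subdivided Cayley tree is one example. Choose $R$ with $E(R)$ least. If the map is injective then $F_r\cong G$ and $R=T$, and we are done.

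Otherwise two edges $[x,y_1]$ and $[x,y_2]$ have the same image. They lie in different orbits, since $R$ is free and $T$ has no inversions. If $y_1$ and $y_2$ lie in different orbits, folding the two edges gives a free tree with fewer orbits of edges. So $y_2=hy_1$ for some $h$. This element is represented by a loop in $R/F_r$ which crosses some edge exactly once, so it belongs to a basis. It fixes the image of $y_1$ in $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\lambda2^{M-1}(r-1)$, and note that every frame is admissible. Suppose that $g_1,\dots,g_r$ generate $G$ and that $g_1$ fixes $x$. Take the orbit of $x$ as seeds, and as links the translates of those pairs $\{x,g_ix\}$ with $g_ix\neq x$. The component of $x$ in this graph is preserved by every generator, so we have a frame. Its cost is at most $N$, and Proposition~\ref{prop:key} applies.

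Otherwise the action is free. If $1\notin\PP$, the same construction gives a frame of cost at most $rk\leq N$. If $1\in\PP$, then we are not in setting (II), and all vertices of $T/G$ have valence at least three. Hence $E(T)\leq3(r-1)\leq N$.
\end{proof}

\begin{remark}
Other frames give other bounds. If $G$ is generated by $n$ elements and $m\geq1$ subgroups which each fix a vertex, then there is a frame with at most $m+n-1$ orbits of links. So $r$ can be replaced by $m+n$; for stabilisers of bounded order compare \cite[Appendix~B]{GHL}. If $G$ is finitely presented, the image of a Dunwoody resolution is a frame, so $r-1$ can be replaced by $C(G)$.
\end{remark}

\section{The loss at a cyclic vertex group}\label{sec:cyclic}

In this section $\PP$ is closed under subgroups and $T$ is minimal and $(k,\PP)$--acylindrical. The cost of an arbitrary subgroup now cannot increase when it is enlarged, and a subgroup outside $\PP$ fixes no arc with more than $k$ edges. The saving of $\up$ comes from the cyclic group $\langle g_1\rangle$. Hill exploited the same phenomenon in height one \cite[Section~7]{Hill}.

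\begin{lemma}\label{lem:abelian}
Let $B$ be an abelian subgroup which fixes a vertex. Suppose that $H\leq B$ is not in $\PP$ and fixes a vertex $v$. Then $d(v,\Fix B)\leq\dn$.
\end{lemma}

\begin{proof}
Let $b$ be the vertex of $\Fix B$ nearest to $v$. If $b\neq v$, some $\beta\in B$ moves the first edge of $[b,v]$. Then $H$ fixes the arc $[v,\beta v]$, which has length $2d(b,v)$.
\end{proof}

\begin{lemma}\label{lem:slack}
In the situation of Lemma~\ref{lem:tidy}, let $x$ be a seed with abelian stabiliser. If only one strand hangs from the corresponding root, its slack is at least $\up$. Otherwise any two strands hanging from that root have total slack at least $\up$.
\end{lemma}

\begin{proof}
The near vertices are now those whose groups are outside $\PP$, and they form an initial segment of each strand. If the root has one child, then $\Fix G_x=\{x\}$ because $x$ is not a leaf. By Lemma~\ref{lem:abelian} the strand has at most $\dn$ near vertices.

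Now take two strands hanging from the root. We may assume that both contain near vertices. Lift their last near vertices to $v_1,v_2\in Y_x$, and let $b\in[x,v_2]$ be the vertex of $\Fix G_x$ nearest to $v_2$. The group $G_{v_1}\leq G_x$ fixes $[v_1,b]$, and this arc passes through $x$. Therefore
\[ d(v_1,x)+d(x,v_2)=d(v_1,b)+d(b,v_2)\leq k+\dn=2k-\up. \]
\end{proof}

Frames use full stabilisers, so they do not remember that $g_1$ generates a cyclic group. We record this by enlarging the tree. Let $B<G$ be a proper abelian subgroup fixing a vertex $x$. For each coset $gB$ attach a new edge to $gx$, and call its free end a \emph{tip}. Let $T^+$ be the resulting $G$--tree, and let $o$ be the tip corresponding to $B$.

Call a frame $X$ in $T^+$ \emph{admissible} if all tips and all exceptional vertices of $T$ are seeds. There are at least two tips, so such a frame has a link. For any vertex $b$ of $T$ fixed by $B$, sending $go$ to $gb$ projects $X$ to an admissible frame in $T$ of no greater cost. So Proposition~\ref{prop:key} gives
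\begin{equation}\label{eq:project}
E(T)\leq c(X).
\end{equation}
Call $X$ \emph{good} if it is admissible and every link joining two tips has its group in $\PP$.

\begin{proposition}\label{prop:tips}
Every good frame $X$ in $T^+$ satisfies $E(T)\leq c(X)-\up$.
\end{proposition}

\begin{proof}
This is clear if $T$ is a point, and we induct on $E(T)$. We may assume that $X$ has least cost among good frames and, subject to this, the most orbits of links.

\medskip\noindent\emph{Case 1. A link at a tip has group outside $\PP$.}
We may take this link to be $\{o,v\}$ with $v\in T$. Project $X$ using the vertex $b\in T$ which is fixed by $B$ and nearest to $v$. By Lemma~\ref{lem:abelian} the link either disappears, or becomes a link with group outside $\PP$ whose arc has at most $\dn$ edges. Proposition~\ref{prop:key} gives $E(T)\leq c(X)-k+\dn$.

\medskip\noindent\emph{Case 2. Some links have groups outside $\PP$, but none of these is at a tip.}
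Their arcs lie in $T$. Collapse them as in Lemma~\ref{lem:collapse}. The image of $X$ is a good frame in $\overline T{}^+$, and its cost has fallen by at least the number of collapsed orbits of edges. Now use the inductive hypothesis.

\medskip\noindent\emph{Case 3. All links have groups in $\PP$.}
Apply Proposition~\ref{prop:fold} in $T^+$ to get $X'\preceq X$. If $c(X')\leq c(X)-k$ we are done by \eqref{eq:project}. Otherwise, by Lemma~\ref{lem:cost}(a), the frame $X'$ has the same cost and number of orbits of links as $X$, and all its groups are in $\PP$. Splitting a link would give a good frame, since a tip is never interior to an arc. By Lemma~\ref{lem:cost}(b) no link splits, so $X'$ is tidy. Its disjoint trees contain all tips, and hence all vertices of $T^+$.

If $Y_o=\{o\}$, then each tip lies on exactly one link. Deleting the tips and these links leaves an admissible frame in $T$ of cost at most $c(X)-k$, and Proposition~\ref{prop:key} applies.

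If not, then $x\in Y_o$. So $G_x$ fixes $o$, which means that $G_x=B$. Replacing each seed $go$ by $gx$ gives a tidy admissible frame in $T$, with the same groups on its links, in which $x$ is a seed with abelian stabiliser. Lemmas~\ref{lem:tidy} and~\ref{lem:slack} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Again put $N=\lambda2^{M-1}(r-1)$. If the action is free then $1\in\PP$, so as before we are in setting (I) or (III) and $E(T)\leq3(r-1)$. This is at most $N-\up$ unless $k=M=1$.

Otherwise take $g_1,\dots,g_r$ from Lemma~\ref{lem:nielsen}, with $g_1$ fixing $x$, and put $B=\langle g_1\rangle$. Let $X$ be the frame in $T^+$ whose seeds are the tips and whose links are the translates of $\{o,g_io\}$ for $2\leq i\leq r$. If one of these links has group outside $\PP$, then $c(X)\leq N-k$ and we use \eqref{eq:project}. If not, then $X$ is good and $c(X)\leq N$, and we use Proposition~\ref{prop:tips}.
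\end{proof}

\section{Actions attaining the bounds}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The plan is to make every link split $M-1$ times with equality in \eqref{eq:half}. At each new vertex we use a group which is generated by the two incoming edge groups, yet has room for them to keep growing. Alternately subdividing, folding and passing to quotients of vertex groups is a technique of Dunwoody \cite{DunwoodyInacc,DunwoodyFolding}.

\subsection*{The common construction}

Take a loop based at a point $o$, with midpoint $z$, and attach $r-2$ further loops at $z$. These $r-1$ loops are the \emph{intervals of level $0$}. The two halves of an interval of level $j$ are intervals of level $j+1$, and we stop at level $M-1$. There are $2^{M-1}(r-1)$ intervals of that level. We call them \emph{final}, their endpoints \emph{nodes}, and their ends \emph{germs}. Each node other than $o$ is the midpoint of a unique interval of level at most $M-2$.

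To the intervals $I$ of positive level assign pairwise coprime integers $n_I>1$ with no prime factor less than $7$. They will be specified later. For any interval $I$ let $C_I$ be the direct product of the groups $\Z/n_{I'}$, over the intervals $I'\supseteq I$ of positive level.

By Dirichlet's theorem there is a prime $\ell\equiv3\pmod4$ which is congruent to $1$ modulo every $n_I$. In $\PSL_2(\ell)$ the pointwise stabiliser of two points of the projective line is cyclic of odd order $(\ell-1)/2$. We call it a \emph{torus}. Its non-trivial elements fix no other points, and the setwise stabiliser of the two points is dihedral of order $\ell-1$.

Let $v$ be the midpoint of an interval $I$ of level $j\leq M-2$. Give it the group
\[ V_v=C_I\times\PSL_2(\ell). \]
For a germ $\tau$ at $v$, belonging to the final interval $J$, we can write $C_J=C_I\times Z_\tau$, where $Z_\tau$ is the product of the remaining $M-1-j$ factors. Different germs at $v$ give groups $Z_\tau$ of coprime orders. Embed each $Z_\tau$ in a torus, using disjoint pairs of points for the two germs which lie in $I$. Let $D_\tau$ be a dihedral subgroup containing $Z_\tau$ with index two, and put $L_\tau=C_I\times D_\tau$. Thus $C_J<L_\tau<V_v$.

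The groups at $o$ will be chosen separately in the two examples. Replace each final interval $J$ by a path of $2k+1$ edges. Its \emph{middle edge} has group $C_J$. The $k$ edges on the side of a germ $\tau$ form an \emph{arm}. These edges, and the vertices of the arm other than the node, have group $L_\tau$. Let $G$ be the fundamental group of this graph of groups and $T$ its Bass--Serre tree. The graph has no leaves, so $T$ is minimal.

\begin{lemma}\label{lem:psl}
Let $v\neq o$ be a node, the midpoint of $I$.
\begin{enumerate}[label=(\alph*)]
\item Of two distinct edges of $T$ at a lift of $v$, neither has stabiliser contained in that of the other.
\item If $\tau,\tau'$ are the germs at $v$ lying in $I$, then any non-trivial elements of $Z_\tau$ and $Z_{\tau'}$ together generate $\PSL_2(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By considering orders, it suffices to show that $D_\tau$ is its own normaliser in $\PSL_2(\ell)$. The normaliser preserves the two fixed points of $Z_\tau$, so it lies in a dihedral group of twice odd order. In such a group every subgroup of even order is self-normalising.

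(b) By Dickson's theorem \cite[II.8.27]{Huppert}, a proper subgroup of $\PSL_2(\ell)$ fixes a point of the projective line, or lies in a dihedral group, or is $A_4$, $S_4$ or $A_5$. Our two elements have no common fixed point, and their orders have no prime factor less than $7$. In a dihedral group they would commute, and each, having odd order, would then fix the fixed points of the other.
\end{proof}

Choose a maximal subtree of the graph which omits the last edge of each loop. This gives $r-1$ stable letters. In both examples the group at $o$ will contain a distinguished element $a$ with the following property.
\begin{quote}
$(*)$ If $J$ is a half of an interval $I$ and has $o$ as an endpoint, then $\langle a\rangle$ contains $C_I$ and a non-trivial subgroup of the factor $\Z/n_J$ of $C_J$.
\end{quote}

\begin{lemma}\label{lem:generate}
The subgroup $G_0$ generated by $a$ and the stable letters contains every $V_v$.
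\end{lemma}

\begin{proof}
Treat the intervals in order of level, beginning with the loop at $o$. Let $I$ have midpoint $v$, and let $J$ be one of its halves. The group $C_J$ lies in every edge group along $J$. So its copy in $V_v$ agrees, up to conjugation by a stable letter, with its copy at the other endpoint of $J$. That endpoint is $o$ or has already been treated. Hence $G_0$ contains $C_I$ and a non-trivial element of $\Z/n_J$ for both halves $J$. These generate $V_v$ by Lemma~\ref{lem:psl}(b).
\end{proof}

In both examples it will follow that $G_0=G$. The rank is then exactly $r$, since $G$ is not cyclic and has too many edges for Theorem~\ref{thm:main} to hold with a smaller rank.

\subsection*{Families closed under subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let the $n_I$ be distinct primes. At $o$ we imitate Hill's example in height one \cite[Section~7]{Hill}. Let $J,J'$ be the final intervals at $o$, let $p,q$ be two further primes, and put
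\[ \langle a\rangle=C_J\times C_{J'}\times\Z/p\times\Z/q. \]
Replace $o$ by a path of $\up$ edges, whose edges and vertices all have group $\langle a\rangle$. Shorten the two arms at its ends to $\dn$ edges, and give them the groups $C_J\times\Z/p$ and $C_{J'}\times\Z/q$. This has removed $\up$ edges in total, so $E(T)$ is as required. All vertex groups are finite, so $G$ is virtually free. Property $(*)$ holds, and $G_0=G$ by Lemma~\ref{lem:generate}.

The orders of the groups on middle edges have $M-1$ prime factors, those on arms have $M$, and those on vertices have at least $M$. Let $H\notin\PP$ fix an edge. It fixes no lift of a middle edge. If it fixes an edge over an arm at a node $v\neq o$, then it is the whole stabiliser of that edge. By Lemma~\ref{lem:psl}(a) its fixed tree is then a single lift of that arm, of length $k$.

Otherwise the fixed tree of $H$ lies in a lift of the path replacing $o$, together with the lifts of arms radiating from its two ends. The groups of the two arms intersect trivially, so $H$ fixes edges of arms at one end at most. Its fixed tree therefore has diameter at most $\up+\dn=k$.

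So the action is $(k,\PP)$--acylindrical. The edges with stabiliser in $\PP$ are those over the $2^{M-1}(r-1)$ middle edges, which gives the count after collapsing.
\end{proof}

\subsection*{General families}

To avoid the loss at $o$ we need a non-cyclic group there. We obtain it by feeding elements back to $o$ from the neighbouring nodes, in such a way that no chain in $\PP$ gets longer.

Assign distinct primes $p_I\geq7$ to the intervals of positive level. Let $J,J'$ be the final intervals at $o$. Let $Q$ be the product of the groups $\Z/p_I$ with $I\supseteq J$, define $Q'$ likewise from $J'$, and put $\langle a\rangle=Q\times Q'$. Take cyclic groups
\[ W=\langle x\rangle\times\langle y\rangle,\qquad W'=\langle x'\rangle\times\langle y'\rangle, \]
where the orders of $x,y,x',y'$ are four further distinct primes, all congruent to $1$ modulo the order of $a$. Let $Q$ centralise $W$ and act by automorphisms on $W'$, freely on $W'\setminus\{1\}$. Let $Q'$ centralise $W'$ and act in the same way on $W$. Give $o$ the group
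\[ A=(W*W')\rtimes\langle a\rangle. \]
Put $n_J=p_J|W|$ and $n_{J'}=p_{J'}|W'|$, and put $n_I=p_I$ otherwise. Then $C_J=Q\times W$ and $C_{J'}=Q'\times W'$ are subgroups of $A$, and $(*)$ holds. Finally set $w=xy$ and $w'=x'y'$, and give the two arms at $o$ the groups
\[ L=\langle C_J,u\rangle,\quad u=x'wy'wx',\qquad\qquad L'=\langle C_{J'},u'\rangle,\quad u'=xw'yw'x. \]
The middle letters serve as markers, in the usual manner of small cancellation arguments.

\begin{lemma}\label{lem:marker}
The following hold, as do the statements with primed and unprimed symbols exchanged.
\begin{enumerate}[label=(\alph*)]
\item $L=C_J*\langle u\rangle$.
\item $L\cap gLg^{-1}$ is finite for $g\in A\setminus L$, and $L\cap gL'g^{-1}$ is finite for all $g\in A$.
\item If a cyclic subgroup $K\leq A$ of order $n_J$ meets $C_J$ non-trivially, then $K\leq C_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\xi\in Q$ write a subscript $\xi$ for conjugation by $\xi$, so that $u_\xi=x'_\xi\,w\,y'_\xi\,w\,x'_\xi$. Since $Q$ has odd order and acts freely, the elements $(x'_\xi)^{\pm1}$ are pairwise distinct, and so are the $(y'_\xi)^{\pm1}$. Spell out in $W*W'$ a reduced word in $W$ and the letters $u_\xi^{\pm1}$. The only simplification is that adjacent end syllables merge, and they merge to a non-trivial element of $\langle x'\rangle$. So $U=\langle W,u_\xi:\xi\in Q\rangle$ is the free product of $W$ with the free group on the $u_\xi$. As $L=U\rtimes Q$, this proves (a).

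(b) The group $A$ is virtually free. So an infinite intersection contains an element $h$ of infinite order in $W*W'$, and then $h\in U$. The axis of $h$ in the Bass--Serre tree of $W*W'$ is a bi-infinite sequence of elements of $W*W'$. Consecutive terms differ on the right by syllables, which lie alternately in $W$ and $W'$. It is obtained by spelling out a periodic reduced word as in (a), starting from an element of $U$. This shows three things.
\begin{itemize}
\item Every $W'$--syllable lies in $\langle x'\rangle$ or $\langle y'\rangle$.
\item After inverting $h$ if necessary, some syllable equals $y'_\xi$ for some $\xi$.
\item Every syllable equal to $y'_\xi$ is preceded by $w$, and starts at an element of $Ux'_\xi w$.
\end{itemize}
Suppose that $h\in gLg^{-1}$. Since $Q\leq L$, we may take $g=f\eta$ with $f\in W*W'$ and $\eta\in Q'$. Apply the third statement to $g^{-1}hg$, and recall that $\eta$ centralises $W'$. We find that the syllable $y'_\xi$ on the axis of $h$ is also preceded by $\eta w\eta^{-1}$, so $\eta=1$. It then starts at an element of $fUx'_\xi w$, so $f\in U$ and $g\in L$.

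If $h\in gL'g^{-1}$, then by symmetry every $W$--syllable of its axis lies in $\langle x\rangle$ or $\langle y\rangle$. This is impossible, because $w$ lies in neither.

(c) Take $\kappa\in K\cap C_J$ of prime order, so that $\kappa\in W$ or $\kappa\in Q$. Suppose that $f\alpha$ commutes with $\kappa$, where $f\in W*W'$ and $\alpha\in\langle a\rangle$. If $\kappa\in W$, then $f\in W$ because a free factor is malnormal. If $\kappa\in Q$, then $\kappa$ commutes with $f$. It moves every $W'$--syllable, so again $f\in W$. Hence $K\leq W\rtimes\langle a\rangle$. In this group $\Z/p_J\times W$ is a normal Hall subgroup, so it is the only subgroup of order $n_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The number of edges is as required. Collapsing the arms gives a graph of virtually free groups with finite edge groups, so $G$ is virtually free. By Lemma~\ref{lem:generate} the group $G_0$ contains $W$ and $W'$, which lie in the groups at the other ends of $J$ and $J'$. So $G_0$ contains $A$, and $G_0=G$.

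Let $\PP$ be the set of pointwise stabilisers of subtrees of $T$ of diameter greater than $k$. The action is $(k,\PP)$--acylindrical by definition. The intersection of a member of $\PP$ with another member, or with an edge stabiliser, is again in $\PP$. In particular $T$ is $\PP$--closed.

Call the number $2$ and the numbers $n_I$ \emph{atoms}. We claim that each member of $\PP$ is finite, and that its order is a product of at most $M-1$ distinct atoms. This will finish the proof. It shows that $\PP$ has height at most $M$ and satisfies $(\dagger)$. It also shows that no vertex group or arm group lies in a member of $\PP$, since each is infinite or has order divisible by $M$ distinct atoms. The group of a middle edge is the stabiliser of a path of $2k+1$ edges, so it does belong to $\PP$. The count after collapsing follows.

To prove the claim, let $H$ be the pointwise stabiliser of a subtree $\Theta$ of diameter greater than $k$. Then $\Theta$ contains a lift of a middle edge, or two edges at a lift of a node. By Lemmas~\ref{lem:psl}(a) and~\ref{lem:marker}(a),(b), there is an edge of $\Theta$ whose stabiliser has a finite subgroup $F\geq H$ of one of two kinds. Either $F$ is conjugate to $C_I$ for a final interval $I$, or $F$ is conjugate to $L_\tau$ for a germ $\tau$ not at $o$ and $H\neq F$. Thus $|H|$ is a proper divisor of a product of $M$ distinct atoms.

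The only composite atoms are $n_J$ and $n_{J'}$. By symmetry it remains to show that if $|H|$ shares a prime factor with $n_J$, then it is divisible by $n_J$. In that case $F$ has a normal cyclic Hall subgroup $K$ of order $n_J$, and $H$ contains some $\kappa\in K\setminus\{1\}$. We show that $K$ fixes $\Theta$. It fixes an edge of $\Theta$, so it suffices to check that if $K$ fixes a vertex, and $\kappa$ fixes an edge $e$ at that vertex, then $K$ fixes $e$.

The order of $\kappa$ forces $e$ to lie over the path replacing $J$. Let $\tau$ be the germ of $J$ not at $o$, so that $Z_\tau=\Z/n_J$. Up to conjugacy there are three possibilities for the vertex group.
\begin{itemize}
\item It is $L_\tau$. This has just one subgroup of order $n_J$, which lies in every incident edge group.
\item It is $V_v$, and $G_e=L_\tau$. Then $\kappa\in Z_\tau$ and $K\leq\PSL_2(\ell)$. As $K$ centralises $\kappa$ and has odd order, it lies in the torus containing $Z_\tau$. So $K=Z_\tau\leq G_e$.
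\item It is $A$ or $L$, and $G_e$ is $L$ or $C_J$. By Lemma~\ref{lem:marker}(a) we may conjugate within $G_e$ so that $\kappa\in C_J$. Then $K\leq C_J\leq G_e$ by Lemma~\ref{lem:marker}(c).
\end{itemize}
Hence $K\leq H$, which proves the claim.
\end{proof}

\section{Height one}\label{sec:one}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We work in setting (I) and put $N=(2k+1)(r-1)$. For $k=1$ the upper bound is Theorem~\ref{thm:main}, and a trivalent graph of trivial groups attains it. From now on let $k\geq2$.

For the examples, take distinct odd primes $p,q$. Form a circle from $\up$ edges with group $\Z/pq$, then $\dn$ edges with group $\Z/p$, one with trivial group, and $\dn$ with group $\Z/q$. Each vertex receives the larger of its two edge groups. The fundamental group is $\Z/pq*\Z$, and the action is $k$--acylindrical as in the proof of Theorem~\ref{thm:sharp}(b). This is the example for $r=2$.

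For $r\geq3$, collapse the trivial edge to a vertex with group $\Z/p*\Z/q$, and attach $r-2$ loops there. Each consists of two arms of $k$ edges joined by an edge with trivial group. Give the arms pairwise non-conjugate maximal infinite cyclic subgroups of $\Z/p*\Z/q$. Together with the two free factors these form a malnormal collection, so the action is still $k$--acylindrical. The group is $\Z/pq*F_{r-1}$ and there are $N-\up-1$ edges. This is Hill's example \cite[Section~7]{Hill} with $r-2$ edges inserted.

The upper bound for $r=2$ is Theorem~\ref{thm:closed}. Let $r\geq3$. A free action has $E(T)\leq3(r-1)\leq N-\up-1$. Otherwise let $X$ be the frame in $T^+$ from the proof of Theorem~\ref{thm:closed}. Each link now costs $2k+1$ or $k$. So if any frame $X'\preceq X$ has cost less than $N$, then \eqref{eq:project} gives $E(T)\leq N-k-1$. We may therefore assume that Proposition~\ref{prop:fold} yields a frame $X'$ with $r-1$ orbits of links, all with trivial group. If one of them splits, we get a good frame of cost at most $N-1$, and Proposition~\ref{prop:tips} applies.

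Suppose then that $X'$ is tidy, and continue as in Case~3 of that proposition. If $Y_o=\{o\}$ the cost drops by $2k+1$. Otherwise we have a tidy frame in $T$ of cost $N$, with a seed whose stabiliser $\langle g_1\rangle$ has rank one. We need total slack at least $\up+1$.

Let there be $m$ orbits of seeds. Then $G$ is the free product of the $m$ seed groups and a free group of rank $r-m$. By Grushko's theorem the ranks of the seed groups add up to $m$. If $m\geq2$, a second seed group is therefore cyclic or trivial, and Lemma~\ref{lem:slack} applies at two roots.

If $m=1$ there are at least four strands. When all of them hang from the root, we apply Lemma~\ref{lem:slack} to two disjoint pairs. Otherwise some strand hangs from a non-root vertex. It has $\nu\leq k-1$, and so adds at least $1$ to the slack given by Lemma~\ref{lem:slack}.
\end{proof}

\begin{remark}\label{rem:one}
Under weak acylindricity nothing is lost in height one. Take a vertex with group $\Z/p_1\cdots p_{2r-2}$, where the $p_i$ are distinct primes. Attach $r-1$ loops, each made of two arms of $k$ edges joined by an edge with trivial group, and give the $i$th arm the group $\Z/p_i$. An arc with non-trivial stabiliser lies over a single arm, so it meets at most $k$ orbits of edges. The fundamental group has rank $r$ and there are $(2k+1)(r-1)$ edges. Thus the first bound of Theorem~\ref{thm:main} is attained for all $k\geq1$, $M\geq1$ and $r\geq2$.
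\end{remark}

\end{document}
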